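# A nonlinear limit on the transfer of gravitational wave energy to magnetized winds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear theory, a gravitational wave (GW) crossing a magnetized relativistic wind drives a fast magnetosonic wave whose amplitude grows in proportion to distance. We prove that no nonlinear or kinetic plasma process can improve on this growth. For an exact plane GW of arbitrary amplitude, waveform and polarization, the free energy of the plasma obeys $\sqrt{W_{\rm out}}\le\sqrt{W_{\rm in}}+\sqrt{4\pi G\ell P E_g}$. Here $\ell$ is the interaction length, $P$ the conserved null momentum of the plasma and $E_g$ the GW fluence. Shocks, turbulence, reconnection and particle acceleration are all allowed. The linearly growing wave, continued to finite amplitude, attains equality. We also derive a limit on the total energy that holds in the exact metric around a radiating source and grows only logarithmically with the size of the wind. For a standard neutron star merger model, the GW adds at most about five per cent to the energy already carried by the plasma it overtakes. This fraction does not depend on the magnetic field strength.

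## 1. Introduction

A GW travelling across a magnetic field in vacuum is converted into an electromagnetic wave, with a probability that increases as the square of the path length (Gertsenshtein 1962; Boccaletti et al. 1970). In a strongly magnetized plasma the fast magnetosonic wave takes over this role (Papadopoulos et al. 2001).

Moortgat & Kuijpers (2003, hereafter MK) applied the process to the wind around a merging neutron star binary. They linearized the equations of a cold, uniform, ideal plasma with Lorentz factor $\gamma$ in a monochromatic plane GW, and found $\delta B/B\simeq hkz/4\gamma^2$. From this they estimated a transfer of $10^{37}$ J and raised the possibility that it contributes to gamma-ray bursts. Later work treated warm plasmas and oblique fields (Moortgat & Kuijpers 2004), force-free fields (Zhang 2016), three-dimensional vacuum fields (Domcke et al. 2025) and radially stratified outflows (Han 2026). All these calculations are linear in the response.

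Less is known about the nonlinear regime. Isliker et al. (2006) studied it numerically. Ignat'ev (1995) found exact magnetohydrodynamic (MHD) solutions that become singular at high magnetization, and these have been taken to imply almost complete absorption of the GW (Ignatyev & Gorokhov 1997). Brodin et al. (2001) attributed such singularities to the travelling wave ansatz and the neglect of back-reaction.

Upper limits on absorption exist for gravitationally bound systems (Loeb 2020) and for non-relativistic quantum matter (Gräfe et al. 2023). Closest to our approach is Mohsenvand (2026), who expresses the energy left in a localized body by an *impulsive* GW through the null energy crossing the front. None of these results limits the coherent growth of a wave that accompanies a GW train through an extended plasma.

In this article we derive such a limit from conservation laws alone and show that it is attained. The tools are borrowed: the null decomposition of the field (Christodoulou & Klainerman 1990), weighted null fluxes (Alinhac 2001; Dafermos & Rodnianski 2009) and the energy–Casimir method (Holm et al. 1985). The new results are Eqs. (19) and (28).

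Section 2 contains the covariant equations and an integral inequality. The limit for plane waves is proved in Sect. 3, and the solutions that attain it are given in Sect. 4. Section 5 treats the outgoing waves of an isolated source. Numerical estimates, a discussion and conclusions follow in Sects. 6–8.

We use Heaviside–Lorentz units with $c=1$, except for the numerical values in Sect. 6. Lower-case Latin indices run over spacetime and capitals over the two transverse directions.

## 2. Covariant plasma equations

### 2.1. Null tetrad for a gravitational wave

A region foliated by outgoing light fronts $u={\rm const}$, free of caustics, has the metric (Newman & Unti 1962)

$$
ds^2=-V\,du^2-2\,du\,dr+g_{AB}\,(dx^A-U^Adu)(dx^B-U^Bdu). \tag{1}
$$

The surfaces of constant $u$ and $r$ are spheres or, for plane waves, periodic boxes of any size. We define

$$
K=\partial_u,\qquad l=\partial_r,\qquad n=K+U^A\partial_A-\tfrac12Vl .
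$$

The vectors $l$ and $n$ are null, with $l\cdot n=-1$, $\nabla u=-l$ and $\nabla r=\frac12Vl-n$.

For $X=K$ or $l$, let $X[\,\cdot\,]$ denote the derivative of a metric coefficient along $X$, and write

$$
\tfrac12X[g_{AB}]=\nu_X\,g_{AB}+\Sigma^X_{AB},\qquad g^{AB}\Sigma^X_{AB}=0 . \tag{2}
$$

The eigenvalues of $\Sigma^X$ are $\pm|\Sigma^X|$. For a weak GW, $|\Sigma^K|=\frac12(\dot h_+^2+\dot h_\times^2)^{1/2}$.

### 2.2. Stress of a plasma

By a *plasma* we mean an electromagnetic field together with any collection of particles:

$$
T^{ab}=F^{ac}F^b{}_c-\tfrac14g^{ab}F^{cd}F_{cd}+\int p^ap^b\,d\Pi,\qquad \nabla_bT^{ab}=0,\qquad dF=0 . \tag{3}
$$

Here $d\Pi$ is a non-negative measure on future-directed timelike or null momenta. It covers all species, including high-frequency photons. Ideal, resistive and viscous fluids are included whenever their stress is a moment of such a measure (see Taub 1948).

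We use no Ohm's law, equation of state or collision term. Solutions are taken to be piecewise smooth and of finite energy, with Eqs. (3) holding in conservation form across discontinuities.

Put $\alpha_A=F(l,\partial_A)$ and $\underline\alpha_A=F(n,\partial_A)$. Let $E_\parallel$ and $B_\parallel$ be the field components along the ray. For a particle of mass $m$, put $p_-=-p\cdot l$ and $p_+=-p\cdot n$, so that $2p_+p_-=m^2+p_\perp^2$. Then

$$
\begin{aligned}
T_{ll}&=|\alpha|^2+\int p_-^2\,d\Pi, &
T_{ln}&=\tfrac12(E_\parallel^2+B_\parallel^2)+\int p_+p_-\,d\Pi,\\
T_{nn}&=|\underline\alpha|^2+\int p_+^2\,d\Pi, &
\tau\equiv g^{AB}T_{AB}&=E_\parallel^2+B_\parallel^2+\int p_\perp^2\,d\Pi .
\end{aligned} \tag{4}
$$

For any trace-free transverse tensor $\Sigma$,

$$
\Sigma\cdot T\equiv\Sigma^{AB}T_{AB}=-2\Sigma(\alpha,\underline\alpha)+\int\Sigma(p_\perp,p_\perp)\,d\Pi . \tag{5}
$$

The relation $p_\perp^2\le2p_+p_-$ and the Cauchy–Schwarz inequality give

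$$
|\Sigma\cdot T|\le2|\Sigma|\sqrt{T_{ll}T_{nn}},\qquad 0\le\tau\le2T_{ln}. \tag{6}
$$

The tensor (3) also obeys the dominant energy condition: $T(X,X')\ge0$ for future causal $X$ and $X'$. In particular the covector $T(l,\cdot)$ is causal, so its transverse part $J_A=T(l,\partial_A)$ satisfies

$$
|J|^2\le2T_{ll}T_{ln}. \tag{7}
$$

### 2.3. Energy and momentum conservation

The current $j_X^a=-T^{ab}X_b$ has divergence $-\frac12T^{ab}\mathcal L_Xg_{ab}$. The vectors $K$ and $l$ have constant components, so for either of them Eq. (1) gives

$$
\nabla\cdot j_X=-\nu_X\tau-\Sigma^X\cdot T-X[U]\cdot J+\tfrac12X[V]\,T_{ll}. \tag{8}
$$

We call $j_K$ the energy current and $j_l$ the *null momentum* current. In flat space the latter carries energy minus outward momentum.

Choose a constant $\lambda\ge V/2$ and use $s=r+\lambda u$ in place of $r$. For any vector field $X$,

$$
j^u_X=T(l,X),\qquad j_X^s=T\big(n+(\lambda-\tfrac12V)\,l,\;X\big). \tag{9}
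$$

Both components are non-negative if $X$ is future causal. From here on, $\partial_u$ in a balance law is taken at fixed $s$.

### 2.4. An integral inequality

Consider the region $0\le u\le\Delta$, $R+\kappa u\le s\le S$, with $\kappa\ge0$. Suppose that non-negative functions $\mathfrak e,\mathfrak f,\xi,\xi'$ of $(u,s)$ satisfy

$$
\partial_u\mathfrak e+\partial_s\mathfrak f\le2\xi\sqrt{\mathfrak f}+2\xi'\sqrt{\mathfrak e}. \tag{10}
$$

The net flux through the inner edge $s=R+\kappa u$ is $\mathfrak f-\kappa\mathfrak e$. With $(\cdot)_\pm\ge0$ its positive and negative parts, the inflow and outflow are

$$
\begin{aligned}
I&=\int_{u=0}\mathfrak e\,ds+\int_{\rm edge}(\mathfrak f-\kappa\mathfrak e)_+\,du,\\
O&=\int_{u=\Delta}\mathfrak e\,ds+\int_{s=S}\mathfrak f\,du+\int_{\rm edge}(\mathfrak f-\kappa\mathfrak e)_-\,du .
\end{aligned}
$$

Define $A(s)$ and $A'(u)$ by

$$
\frac{dA}{ds}=\Big(\int\xi^2du\Big)^{1/2},\qquad \frac{dA'}{du}=\Big(\int\xi'^2ds\Big)^{1/2},\qquad A(R)=A'(0)=0 .
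$$

For $b>0$, introduce the weight $\Phi=1/[b+A(s)+A'(u)]$. Completing two squares gives

$$
\begin{aligned}
\partial_u(\Phi\mathfrak e)+\partial_s(\Phi\mathfrak f)
&\le2\xi\Phi\sqrt{\mathfrak f}-\frac{dA}{ds}\Phi^2\mathfrak f+2\xi'\Phi\sqrt{\mathfrak e}-\frac{dA'}{du}\Phi^2\mathfrak e\\
&\le\frac{\xi^2}{dA/ds}+\frac{\xi'^2}{dA'/du}.
\end{aligned}
$$

Where a denominator vanishes, the corresponding source vanishes too and the term is omitted.

The right-hand side integrates to $\mathcal A=A(S)+A'(\Delta)$. Since $1/(b+\mathcal A)\le\Phi\le1/b$, it follows that $O/(b+\mathcal A)\le I/b+\mathcal A$. Letting $b\to\sqrt I$, we obtain

$$
\sqrt O\le\sqrt I+\int ds\Big(\int\xi^2du\Big)^{1/2}+\int du\Big(\int\xi'^2ds\Big)^{1/2}. \tag{11}
$$

The same right-hand side bounds the outflow from every subregion obtained by reducing $\Delta$ or $S$. The functions $\xi$ and $\xi'$ may depend on the solution.

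## 3. Free energy in a plane gravitational wave

### 3.1. The wave and the reference wind

An exact plane wave has $V=1$, $U=0$ and $g_{AB}=g_{AB}(u)$. With $r=z$, $u=t-z$ and $\lambda=\frac12$, its metric is $-2\,du\,ds+g_{AB}dx^Adx^B$, and $n=\partial_u$ at fixed $s$. As in MK, the plasma moves in this prescribed metric.

Write $\Sigma=\Sigma^K$ and $L^2=\sqrt{\det g_{AB}}$, so that $\nu\equiv\nu_K=\dot L/L$. Space is flat before the wave arrives, with $L(0)=1$ and $\dot L(0)=0$. Einstein's equation $\ddot L=-|\Sigma|^2L$ then gives $\nu\le0$ up to the first caustic.

We work in the region $0\le u\le\Delta$, $0\le s\le\ell$, before that caustic. Thus $\Delta$ is the duration of the wave and $\ell$ the distance travelled by each wavefront. The GW fluence is

$$
E_g=\frac1{4\pi G}\int_0^\Delta L^2|\Sigma|^2du, \tag{12}
$$

which reduces to $\int(\dot h_+^2+\dot h_\times^2)\,du/16\pi G$ for a weak wave. The plasma may depend on all four coordinates. Angle brackets denote averages over $x^A$.

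The reference state is a cold uniform wind with velocity $\beta$ along $z$. Its four-velocity is $(n+\mu l)/\sqrt{2\mu}$, where

$$
\mu=\frac{1+\beta}{2(1-\beta)}\simeq2\gamma^2\qquad(\gamma\gg1).
$$

Its comoving electric field vanishes, which means $\alpha=\alpha_0$ and $\underline\alpha=-\mu\alpha_0$. For a transverse observer-frame field $B$, we have $|\alpha_0|=(1-\beta)B$ at $u=0$. We continue $\alpha_0$ into the wave by

$$
\frac{d}{du}\big(L^2\alpha_0^A\big)=-\Sigma^A{}_B\,L^2\alpha_0^B . \tag{13}
$$

This says that $L\alpha_0$ is parallel transported along $n$, so $L|\alpha_0|$ is constant.

Departures from the reference state, of any size, are measured by

$$
\delta\alpha=\alpha-\alpha_0,\qquad \delta\underline\alpha=\underline\alpha+\mu\alpha_0,\qquad \varepsilon=p_++\mu p_--\sqrt{2\mu}\,m .
$$

The quantity $\varepsilon\ge0$ is the comoving kinetic energy of a particle multiplied by the Doppler factor $\sqrt{2\mu}$. The mass-shell condition gives

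$$
2p_-\varepsilon-p_\perp^2=(m-\sqrt{2\mu}\,p_-)^2\ge0 . \tag{14}
$$

We assume that the rest-mass current $\int mp^a\,d\Pi$ is conserved. This assumption is removed for the total energy in Sect. 3.3.

The density and flux of *free energy* are defined as

$$
\begin{aligned}
\mathfrak e&=L^4\Big\langle\mu|\delta\alpha|^2+\tfrac12\tau'+\int p_-\varepsilon\,d\Pi\Big\rangle,\\
\mathfrak f&=L^4\Big\langle|\delta\underline\alpha|^2+\tfrac12\mu\tau'+\int p_+\varepsilon\,d\Pi\Big\rangle,
\end{aligned} \tag{15}
$$

with $\tau'=E_\parallel^2+(B_\parallel-\langle B_\parallel\rangle)^2$. Both are non-negative, and both vanish for the reference wind at any inclination of its field. They count all waves, heat and fast particles.

For a purely outgoing electromagnetic wave, $\mathfrak f$ is the observer-frame Poynting flux $\delta B^2$ of that wave, up to the factor $L^4=1-O(h^2)$.

### 3.2. Conservation equations

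The vector $l$ is a Killing vector. With $\mathfrak a=L^2\langle T_{ll}\rangle$, this gives $\partial_u\mathfrak a+\partial_s(L^2\langle T_{ln}\rangle)=0$. Since $T_{ln}\ge0$, on every wavefront

$$
\int_0^\ell\mathfrak a\,ds\le P\equiv\int_{u=0}\langle T_{ll}\rangle\,ds+\int_{s=0}L^2\langle T_{ln}\rangle\,du . \tag{16}
$$

The null momentum $P$ is fixed by the incoming plasma.

Next consider the current

$$
j^a=j^a_{n+\mu l}-\sqrt{2\mu}\int mp^a\,d\Pi .
$$

Because $n=K-\frac12l$, Eq. (8) gives $\nabla\cdot j=-\nu\tau-\Sigma\cdot T$. By Eqs. (4) and (9),

$$
\begin{aligned}
j^u&=\mu|\alpha|^2+\tfrac12(E_\parallel^2+B_\parallel^2)+\int p_-\varepsilon\,d\Pi,\\
j^s&=|\underline\alpha|^2+\tfrac12\mu(E_\parallel^2+B_\parallel^2)+\int p_+\varepsilon\,d\Pi .
\end{aligned}
$$

The volume element is $L^2$. We average the balance law and multiply it by a further factor $L^2$, which adds $2\nu j^u$ to its source:

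$$
\partial_u\langle L^4j^u\rangle+\partial_s\langle L^4j^s\rangle
=L^4\Big\langle2\nu\mu|\alpha|^2+\nu\!\int(2p_-\varepsilon-p_\perp^2)\,d\Pi-\Sigma\cdot T\Big\rangle. \tag{17a}
$$

The average of $dF=0$ gives two facts. First, $L^2\langle B_\parallel\rangle$ is constant, so removing the mean longitudinal field changes the densities on the left of Eq. (17a) only by constants. Second, $\partial_u\langle\alpha_A\rangle=\partial_s\langle\underline\alpha_A\rangle$. Together with Eq. (13), the second fact implies

$$
\begin{aligned}
&\partial_u\big\langle\mu L^4(|\alpha_0|^2-2\alpha_0\cdot\alpha)\big\rangle+\partial_s\big\langle\mu L^4(\mu|\alpha_0|^2+2\alpha_0\cdot\underline\alpha)\big\rangle\\
&\qquad=L^4\big\langle2\nu\mu(|\alpha_0|^2-2\alpha_0\cdot\alpha)+2\mu\Sigma(\alpha,\alpha_0)\big\rangle .
\end{aligned} \tag{17b}
$$

Adding Eqs. (17a) and (17b), and using Eqs. (5) and (14), we find the exact identity

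$$
\begin{aligned}
\partial_u\mathfrak e+\partial_s\mathfrak f
={}&L^4\Big\langle2\Sigma(\alpha,\delta\underline\alpha)-\int\Sigma(p_\perp,p_\perp)\,d\Pi\Big\rangle\\
&+\nu L^4\Big\langle2\mu|\delta\alpha|^2+\int(m-\sqrt{2\mu}\,p_-)^2d\Pi\Big\rangle .
\end{aligned} \tag{18}
$$

The large outgoing field $-\mu\alpha_0$ has cancelled from the driving term. This cancellation is the reason for the choice (13).

### 3.3. The upper limit

The second line of Eq. (18) is non-positive, since $\nu\le0$.

For each particle, $p_\perp^2\le2p_+p_-$ and $p_\perp^2\le2p_-\varepsilon$. Their geometric mean gives $p_\perp^2\le2p_-\sqrt{p_+\varepsilon}$. The first line of Eq. (18) is therefore at most

$$
2L^4|\Sigma|\Big\langle|\alpha||\delta\underline\alpha|+\int p_-\sqrt{p_+\varepsilon}\,d\Pi\Big\rangle\le2L|\Sigma|\sqrt{\mathfrak a\,\mathfrak f},
$$

by the Cauchy–Schwarz inequality. Hence Eq. (10) holds with $\xi=L|\Sigma|\sqrt{\mathfrak a}$ and $\xi'=0$. Equations (12) and (16) give

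$$
\int_0^\ell ds\Big(\int\xi^2du\Big)^{1/2}\le\Big(\ell\iint L^2|\Sigma|^2\mathfrak a\,ds\,du\Big)^{1/2}\le\sqrt{4\pi G\ell PE_g}.
$$

Let $W_{\rm in}$ be the free energy per unit area entering through $u=0$ and $s=0$. Let $W_{\rm out}$ be that leaving through $u=\Delta$ and $s=\ell$, which includes both what accompanies the GW and what is left behind. Equation (11), with $R=\kappa=0$, yields our first result.

**For every plasma with conserved rest mass, and for every waveform, polarization and amplitude,**

$$
\boxed{\;\sqrt{W_{\rm out}}\le\sqrt{W_{\rm in}}+\Theta\sqrt{E_g},\qquad\Theta^2=4\pi G\,\ell P.\;} \tag{19}
$$

The proof also applies with $\alpha_0=0$, $\mu=\frac12$ and the rest-mass term omitted from $\varepsilon$ and $j$. It uses only $2p_-\varepsilon\ge p_\perp^2$, which remains true. Equation (19) then bounds the total energy, weighted by $L^2$, even if pairs are created or annihilated.

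For the wind of MK, let $\rho$ be the proper density and $\sigma=B^2/\gamma^2\rho$ the magnetization. If this wind enters the region undisturbed, then $W_{\rm in}=0$ and

$$
P=\ell(1-\beta)^2B^2(1+\sigma^{-1})+\tfrac12\rho\Delta .
$$

Whatever happens inside the region,

$$
\frac{W_{\rm out}}{E_g}\le4\pi G\,(1-\beta)^2B^2\ell^2\Big(1+\frac1\sigma\Big)\Big[1+\frac{\mu\Delta}{(1+\sigma)\ell}\Big]. \tag{20}
$$

At high magnetization, this is the vacuum conversion probability with $B$ replaced by $(1-\beta)B$.

## 4. Wave solutions that attain the limit

Take the limit of vanishing particle inertia, with $E_\parallel=B_\parallel=0$ and

$$
\alpha=\alpha_0,\qquad\underline\alpha=-\mu\alpha_0+(s+s_0)\,\Sigma\alpha_0,\qquad s_0\ge0 . \tag{21}
$$

For fields independent of $x^A$, the source-free Maxwell equations are

$$
\partial_u\alpha_A=\partial_s\underline\alpha_A,\qquad\partial_u(L^2\alpha^A)+\partial_s(L^2\underline\alpha^A)=0 .
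$$

Both follow from Eq. (13), so Eq. (21) is an exact solution. Linearly growing vacuum solutions of this type are known (e.g. Balakin & Lemos 2001). What matters here is that they are extremal.

A symmetric trace-free $2\times2$ tensor satisfies $|\Sigma\alpha_0|=|\Sigma||\alpha_0|$. With $Q=4\pi G|\alpha_0(0)|^2E_g$, we find

$$
W_{\rm in}=s_0^2Q,\qquad W_{\rm out}=(\ell+s_0)^2Q,\qquad\Theta^2E_g=\ell^2Q .
$$

Thus *Eq. (19) holds with equality*, for every waveform, polarization, amplitude and length, and for every value of $W_{\rm in}$.

Now take $s_0=0$ and a $+$ polarized GW with the magnetic field along $x$. Then $\alpha$ and $\underline\alpha$ are parallel, so the electric and magnetic fields are orthogonal. The invariant $-2\alpha\cdot\underline\alpha$ is positive while $\ell|\Sigma|<\mu$. In that range the field is magnetically dominated, and Eq. (21) is also an exact force-free fast wave. To first order in the strain,

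$$
\frac{\delta B_x}{B}=\frac{1-\beta}{2}\,s\,\dot h_+ . \tag{22}
$$

For $h_+=h\cos ku$ the amplitude is $hks/4\gamma^2$, which is the result of MK. Their growth law is therefore the largest response available to any plasma with the same null momentum.

## 5. Outgoing waves in the observer frame

We now return to the general metric (1). Einstein's equations are not used in this section, so the metric may include the source's static field, all multipoles and the back-reaction of the plasma. We assume only that

$$
V_*\equiv V-|U|^2>0,\qquad\nu_l\ge0 .
$$

These conditions say that $K$ is timelike and that outgoing light rays do not converge. With asymptotically inertial coordinates, $j_K$ carries the energy measured by a distant observer.

The region is $0\le u\le\Delta$, $r\ge R$, $s\le S$. In Sect. 2.4 this corresponds to $\kappa=\lambda$.

### 5.1. Local estimates

Write $e=j_K^u$, $f=j_K^s$ and $\eta=V_*/V$. The vector $K-\eta n$ is future null or zero. The dominant energy condition therefore gives $e\ge\eta T_{ln}$ and $f\ge\eta T_{nn}$.

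Since $e=T_{ln}+\frac12VT_{ll}-U\cdot J$, Eq. (7) implies

$$
2T_{ll}\,e\ge|J-T_{ll}U|^2+V_*T_{ll}^2 .
$$

Apart from their sign, the last two terms of Eq. (8) can be written as

$$
X[U]\cdot(J-T_{ll}U)+\big(U\cdot X[U]-\tfrac12X[V]\big)T_{ll}.
$$

Their modulus is thus at most $2\zeta_X\sqrt{T_{ll}\,e}$, where

$$
\zeta_X^2=\tfrac12\Big[\,|X[U]|^2+\big(U\cdot X[U]-\tfrac12X[V]\big)^2/V_*\Big]. \tag{23}
$$

Using Eq. (6), and dropping $-\nu_l\tau\le0$, we obtain

$$
\begin{aligned}
\nabla\cdot j_K&\le2\eta^{-1/2}|\Sigma^K|\sqrt{T_{ll}f}+2\zeta_K\sqrt{T_{ll}\,e}+2\eta^{-1}|\nu_K|\,e,\\
\nabla\cdot j_l&\le2\eta^{-1/2}|\Sigma^l|\sqrt{T_{ll}f}+2\zeta_l\sqrt{T_{ll}\,e}.
\end{aligned} \tag{24}
$$

Choose envelopes such that

$$
\eta^{-1/2}|\Sigma^K|\le N(u)\,w(s),\qquad\eta^{-1/2}|\Sigma^l|\le\bar\Sigma(s),
$$

with $w$ positive and non-increasing. For a spherical wave, $w\simeq1/r$ and $N\simeq r|\dot h|/2$. The following constants depend only on the metric:

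$$
\begin{aligned}
\mathcal L&=\int_R^Sw\,ds,\\
\Lambda&=\Big(\mathcal L\int N^2du\Big)^{1/2}+\int\max\frac{\zeta_K}{\sqrt w}\,du,\\
\chi&=\Big(\Delta\int w\bar\Sigma^2ds\Big)^{1/2}+\int\max(\sqrt w\,\zeta_l)\,du,\\
\delta&=\Lambda\chi+\int\max\frac{|\nu_K|}{\eta}\,du .
\end{aligned} \tag{25}
$$

Each maximum is taken over the front of constant $u$.

### 5.2. The upper limit

In this section $\mathfrak e,\mathfrak f,\mathfrak a,\mathfrak q$ denote the integrals of $e,f,j^u_l,j^s_l$ over a sphere. Let $E_{\rm in}$ and $E_{\rm out}$ be the inflow and outflow of $(\mathfrak e,\mathfrak f)$. Their difference is the energy delivered to the plasma.

The inflow of $(w\mathfrak a,w\mathfrak q)$ is the weighted null momentum

$$
Y_{\rm in}=\int_{u=0}w\,\mathfrak a\,ds+\int_{r=R}w\Big(\oint(T_{ln}-\tfrac12VT_{ll})\,dA\Big)_+du .
$$

Let $y^2$ and $Y$ be the suprema, over all subregions, of the outflows of energy and of weighted null momentum. On every section we then have

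$$
\int\mathfrak e\,ds\le y^2,\qquad\int\mathfrak f\,du\le y^2,\qquad\int w\mathfrak a\,ds\le Y .
$$

A bar on $\zeta_X$ or $|\nu_K|/\eta$ will denote its maximum over the sphere.

*Null momentum.* Integrate the second of Eqs. (24) over the sphere and multiply by $w$. Since $\mathfrak q\,dw/ds\le0$, the pair $(w\mathfrak a,w\mathfrak q)$ obeys Eq. (10) with

$$
\xi=0,\qquad\xi'=\sqrt w\,\big(\bar\Sigma\sqrt{\mathfrak f}+\bar\zeta_l\sqrt{\mathfrak e}\big).
$$

The Cauchy–Schwarz inequality in $u$ gives

$$
\int du\Big(\int w\bar\Sigma^2\mathfrak f\,ds\Big)^{1/2}\le y\Big(\Delta\int w\bar\Sigma^2ds\Big)^{1/2}.
$$

The $\bar\zeta_l$ term contributes at most $y\int\max(\sqrt w\,\zeta_l)\,du$. Equation (11) thus yields

$$
\sqrt Y\le\sqrt{Y_{\rm in}}+\chi y . \tag{26}
$$

*Energy.* The first of Eqs. (24) gives Eq. (10) for $(\mathfrak e,\mathfrak f)$, with

$$
\xi=Nw\sqrt{\mathfrak a},\qquad\xi'=\bar\zeta_K\sqrt{\mathfrak a}+\overline{|\nu_K|/\eta}\,\sqrt{\mathfrak e}.
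$$

The Cauchy–Schwarz inequality in $s$ gives

$$
\int ds\,w\Big(\int N^2\mathfrak a\,du\Big)^{1/2}\le\Big(\mathcal L\iint N^2w\mathfrak a\,ds\,du\Big)^{1/2}\le\Big(\mathcal LY\int N^2du\Big)^{1/2}.
$$

The two terms of $\xi'$ contribute at most $\sqrt Y\int\max(\zeta_K/\sqrt w)\,du$ and $y\int\max(|\nu_K|/\eta)\,du$. Hence

$$
y\le\sqrt{E_{\rm in}}+\Lambda\sqrt Y+y\int\max\frac{|\nu_K|}{\eta}\,du . \tag{27}
$$

Inserting Eq. (26), and using $E_{\rm out}\le y^2$, gives our second result.

**If $\delta<1$, every plasma satisfies**

$$
\boxed{\;(1-\delta)\sqrt{E_{\rm out}}\le\sqrt{E_{\rm in}}+\Lambda\sqrt{Y_{\rm in}}.\;} \tag{28}
$$

The coefficient of the last term cannot be lowered. For a plane wave with $w=1$ and $N=|\Sigma|$, we have $\chi=0$ and $\delta=-\ln L(\Delta)$, which is of second order in the strain. As $S\to\infty$, the solution (21) has $E_{\rm out}/(\Lambda^2Y_{\rm in})\to1$ and $E_{\rm in}/E_{\rm out}\to0$.

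For an ultra-relativistic wind of luminosity $L_w$, we have $\mathfrak a\simeq L_w/4\gamma^4$. Far from the source, the first terms of $\Lambda$ and $Y_{\rm in}$ dominate, so that

$$
\Lambda\sqrt{Y_{\rm in}}\simeq\Theta_w\sqrt{E_{\rm iso}},\qquad
\Theta_w=\frac{\sqrt{GL_w}}{2\gamma^2}\ln\frac{R_{\rm out}}R . \tag{29}
$$

Here $R_{\rm out}=S-\lambda\Delta$. The quantity $E_{\rm iso}=G^{-1}\int N^2du$ is the isotropic-equivalent GW energy in the brightest direction.

## 6. Numerical estimates

The inequalities above are exact. The numbers in this section also depend on a model of the source and on the leading far-zone metric (Appendix A).

### 6.1. Wave and wind

We adopt the parameters of MK:

- The GW has $\omega=4\pi\times10^3\ {\rm s^{-1}}$ and $h=10^{-3}$ at $r=500$ km, so $N\simeq0.0105$.
- The light cylinder is at $R_{\rm lc}=50$ km, where the field is $10^7$ T.
- The toroidal field falls as $1/r$ and the poloidal field as $1/r^2$.
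- The wind has $\gamma=100$ and $\sigma=3\times10^5$, and extends to $R_{\rm out}=10^{15}$ m.

We add a total mass $GM/c^2=4$ km and a duration $\Delta=10$ ms. A rotating quadrupole of this strength radiates about $0.09\,M_\odot c^2$.

Treating the wind as isotropic gives $L_w\simeq7.5\times10^{38}$ W. The energy injected during the burst is $L_w\Delta$, and the plasma overtaken by the first wavefront adds $0.47L_w\Delta$. Hence $E_{\rm in}\simeq1.1\times10^{37}$ J.

### 6.2. Magnitude of the energy transfer

Table 1 evaluates Eq. (28) for three inner radii. In each row, the inflow at $r=R$ is taken to be that of the undisturbed wind. Nothing is assumed about the subsequent evolution at $r>R$.

**Table 1.** Upper limits on the energy delivered to the plasma between $R$ and $R_{\rm out}$.

| $R$ (m) | $\mathcal L$ | $\Lambda\sqrt{Y_{\rm in}/E_{\rm in}}$ | $\delta$ | Fractional gain | Gain (J) |
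|---|---|---|---|---|---|
| $5\times10^5$ | 24 | $1.5\times10^{-2}$ | $1.1\times10^{-2}$ | $5.4\times10^{-2}$ | $6\times10^{35}$ |
| $10^7$ | 19 | $9\times10^{-5}$ | $4\times10^{-6}$ | $2\times10^{-4}$ | $2\times10^{33}$ |
| $10^9$ | 14 | $6\times10^{-6}$ | $<10^{-10}$ | $1.2\times10^{-5}$ | $1.4\times10^{32}$ |

All three limits lie below the $10^{37}$ J of MK. Their estimate is dominated by the outermost radii, where our limit is five orders of magnitude lower. They multiplied the first-order energy density $B\,\delta B$ by the volume of the whole wind. That density alternates in sign, and the wave occupies only a shell of thickness $c\Delta$.

Rescaling the plasma stress multiplies $E_{\rm in}$ and $Y_{\rm in}$ by the same factor. The fractional limits are therefore unchanged for magnetar fields, at fixed $\gamma$, $\sigma$ and geometry.

The first-order term allowed by Eq. (28) requires a disturbance already in phase with the GW. For an undisturbed wind, Eq. (19) suggests a wave energy of only $\Theta_w^2E_{\rm iso}\sim10^{27}$ J from coherent growth. This last number extrapolates the plane result to spherical geometry and is an estimate, not a proved limit.

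## 7. Discussion

Both limits have the same physical origin. A GW does work on the anisotropic transverse stress, which by Eq. (6) requires an outgoing flux $T_{nn}$ and an ingoing flux $T_{ll}$ at the same place. The GW can build up the first. It cannot increase the integral of the second in a plane wave, and Eq. (26) controls the increase in a spherical one. The factor $\gamma^{-2}$ found by MK expresses the small ingoing flux of a relativistic wind. Shocks and heating can redistribute that flux but cannot enlarge its budget.

The standard energy argument (Hawking & Ellis 1973, Sect. 4.3) gives a growth factor of the form $\exp(\int|\dot h|\,dt)$. That estimate does not depend on $\gamma$, and it is exponential in the length of a plane wave's path. Equation (19) replaces it by a quadratic law with the optimal coefficient.

Equation (19) also constrains the gravimagnetic shocks of Ignat'ev (1995). Whatever structure replaces the singularity, an initially undisturbed column can take up a substantial part of $E_g$ as waves or heat only if $4\pi G\ell P\gtrsim1$. The self-gravity of such a column would already focus light within it.

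The results have four limitations:

- They constrain solutions but do not establish their existence.
- They do not use the phase mismatch caused by particle inertia, so the actual transfer can be much smaller beyond the coherence length.
- The free-energy limit is proved only for plane waves. Equation (28) concerns the total energy, and it excludes the region $r<R$ where the stars move.
- They limit the energy *supplied* by the GW. They do not prevent it from triggering the release of energy that the plasma already holds.

## 8. Conclusion

The linear growth of GW-driven magnetosonic waves is the optimum of the full nonlinear problem. In an exact plane wave, no plasma with conserved rest mass can gain free energy faster than Eq. (19) allows, and the growing fast wave attains this limit in the force-free regime.

Around an isolated source, Eq. (28) bounds the total energy transfer for any waveform and any plasma dynamics, using only the metric and the incoming fluxes. For the merger wind considered here, the transfer is at most a few per cent of the energy that the overtaken wind already carries. GW conversion in such a wind cannot supply the energy of a gamma-ray burst.

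## Appendix A: Constants in Table 1

Let $q_{AB}$ be the unit-sphere metric and $D_A$ its derivative. To leading order in $1/r$ and in the strain (see Mädler & Winicour 2016),

$$
g_{AB}=r^2q_{AB}+rC_{AB},\qquad U^A=-\frac{D_BC^{AB}}{2r^2},\qquad V=1-\frac2r\Big(GM+\tfrac14D_AD_BC^{AB}\Big).
$$

For a rotating quadrupole, $C_{AB}$ is the trace-free part of $\frac12D_AD_B\psi$, where

$$
\psi=H\sin^2\theta\cos(2\phi-\omega u),\qquad H=0.5\ {\rm km}.
$$

Then $D^BC_{AB}=-D_A\psi$, $D_AD_BC^{AB}=6\psi$ and $|D\psi|^2+4\psi^2\le4H^2$. We have $V<1$ and $\eta\simeq1$, and may take $\lambda=\frac12$. With $N=\omega H/2$,

$$
|\Sigma^K|\le\frac Nr,\qquad\zeta_K\le\frac{2.12N}r,\qquad|\Sigma^l|\le\frac H{2r^2},\qquad\zeta_l\le\frac Z{r^2},
$$

where $Z=(GM+\frac32H)/\sqrt2\simeq3.4$ km. The expansion $\nu_K$ is of second order and contributes at most about $\omega\Delta H^2/R^2$ to $\delta$.

Take $w=1/\max(R,\,s-\Delta/2)$ and $q=\Delta/R$. Equations (25) then give

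$$
\begin{aligned}
\mathcal L&=\tfrac12q+\ln(R_{\rm out}/R),\\
\Lambda&\le N\sqrt\Delta\,\big(\sqrt{\mathcal L}+2.12\sqrt q\big),\\
\chi&\le\frac{\sqrt\Delta}{R^2}\Big[\tfrac12H\sqrt{\tfrac12q+\tfrac14}+Z\sqrt q\Big].
\end{aligned}
$$

The incoming wind has

$$
\begin{aligned}
Y_{\rm in}&\lesssim L_w\Big[\frac{\mathcal L}{4\gamma^4}+\frac q2\Big(\frac{R_{\rm lc}}R\Big)^2\Big],\\
E_{\rm in}&\simeq L_w\Big[\Delta+R_{\rm out}\Big(\frac1{8\gamma^4}+\frac1{2\gamma^2\sigma}\Big)\Big].
\end{aligned}
$$

The second term of $Y_{\rm in}$ is the tension of the poloidal field at the inner boundary. It dominates in the first two rows of Table 1.

## References

- Alinhac, S. 2001, Invent. Math., 145, 597
- Balakin, A. B., & Lemos, J. P. S. 2001, Class. Quantum Grav., 18, 941
- Boccaletti, D., De Sabbata, V., Fortini, P., & Gualdi, C. 1970, Nuovo Cimento B, 70, 129
- Brodin, G., Marklund, M., & Servin, M. 2001, Phys. Rev. D, 63, 124003
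- Christodoulou, D., & Klainerman, S. 1990, Comm. Pure Appl. Math., 43, 137
- Dafermos, M., & Rodnianski, I. 2009, arXiv:0910.4957
- Domcke, V., Garcia-Cely, C., & Lee, S. M. 2025, arXiv:2507.16609
- Gertsenshtein, M. E. 1962, Sov. Phys. JETP, 14, 84
- Gräfe, J., Adamietz, F., & Schützhold, R. 2023, arXiv:2302.14694
- Han, W.-B. 2026, arXiv:2608.10511
- Hawking, S. W., & Ellis, G. F. R. 1973, The Large Scale Structure of Space-Time (Cambridge Univ. Press)
- Holm, D. D., Marsden, J. E., Ratiu, T., & Weinstein, A. 1985, Phys. Rep., 123, 1
- Ignat'ev, Yu. G. 1995, Grav. Cosmol., 1, 287 (arXiv:1101.0863)
- Ignatyev, Yu. G., & Gorokhov, D. N. 1997, Grav. Cosmol., 3, 261 (arXiv:1101.0374)
- Isliker, H., Sandberg, I., & Vlahos, L. 2006, Phys. Rev. D, 74, 104009
- Loeb, A. 2020, arXiv:2001.01730
- Mädler, T., & Winicour, J. 2016, Scholarpedia, 11, 33528
- Mohsenvand, M. 2026, arXiv:2612.16383
- Moortgat, J., & Kuijpers, J. 2003, A&A, 402, 905 (MK)
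- Moortgat, J., & Kuijpers, J. 2004, Phys. Rev. D, 70, 023001
- Newman, E. T., & Unti, T. W. J. 1962, J. Math. Phys., 3, 891
- Papadopoulos, D., Stergioulas, N., Vlahos, L., & Kuijpers, J. 2001, A&A, 377, 701
- Taub, A. H. 1948, Phys. Rev., 74, 328
- Zhang, F. 2016, arXiv:1607.08537
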